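# Phonon-number resolution of megahertz mechanical oscillators with a gigahertz transmon undergoing Bloch oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gely and Steele found that a typical gigahertz transmon cannot resolve the phonon number of a voltage-biased mechanical oscillator below 220 MHz. We show that the cubic suppression behind this limit affects every static gigahertz circuit that is insensitive to offset charge, whatever its anharmonicity. We then remove the limit by ramping the gate charge while driving the transmon. This produces a Jaynes–Cummings coupling that is independent of the offset charge and contains no power of the small frequency ratio. Its advantage over a resonant heavy fluxonium grows without bound as the mechanical frequency decreases. It also reaches a fraction π/4 of an upper limit that holds for all offset-independent control of the same two levels. With the linewidth and resolution criterion of Gely and Steele, we estimate that phonons can be resolved down to about 1 MHz.

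---

Megahertz membranes combine a large mass with a long coherence time, which makes them candidates for testing quantum mechanics in the presence of gravity [1]. A central step in controlling them is to distinguish their Fock states with a qubit. Superconducting qubits have done so for piezoelectric resonators [2,3], at frequencies down to about 700 MHz [4]. For slower oscillators, the natural interface is a voltage-biased capacitor, which converts motion into charge [5].

Three kinds of qubit have been considered for detecting this charge. Charge-sensitive qubits couple strongly to it [6–9], but they respond equally to the uncontrolled static offset charge. An ordinary transmon [10] ignores the offset. However, Gely and Steele [11] showed that its frequency shift per phonon obeys

$$\chi_m<\frac{\omega_t}{10}\left(\frac{\omega_m^0}{\omega_t}\right)^3, \tag{1}$$

where $\omega_t$ is the transmon frequency, $\omega_m^0$ is the unbiased mechanical frequency, and $\hbar=1$. For a 10 MHz drum this is a few hertz. They proposed lowering the circuit frequency to that of the oscillator. The most advanced version of this idea uses a heavy fluxonium [12], which has been coupled to a 4.4 MHz membrane. That experiment remains about an order of magnitude short of strong coupling [13].

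Here we keep the qubit at gigahertz frequencies and obtain three results. First, we extend the cubic law of Eq. (1) to all static offset-insensitive circuits. Second, we show that a transmon with a ramped gate escapes this law, with a spectrum that does not depend on the offset. Third, we show that the resulting coupling is close to optimal, and that at low frequency it exceeds the resonant coupling of any static offset-insensitive circuit.

The ingredients have precedents. A gate ramp produces Bloch oscillations [14], as demonstrated in Ref. [15]. A resonance between Bloch oscillations and a magnetically coupled vibration was predicted to give peaks in a current–voltage curve [16]. Pirkkalainen *et al.* [7] coupled motion to the charge dispersion of excited transmon levels. They stabilized the offset by feedback, and also found an insensitive point at a large classical vibration amplitude. Finally, once linearized, our interaction has the form used by Srinivas *et al.* [17] for a trapped ion in an oscillating field gradient. Our contribution is to obtain from these ingredients a single-phonon coupling that needs no knowledge of the offset, together with bounds on its strength and accuracy.

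## I. Coupling through the offset charge

### A. Physical picture

The levels of a transmon are periodic functions of the gate charge $q$, with period $2e$. We write $\theta=\pi q/e$ and call these functions the bands $E_j(\theta)$. The slope of a band is a voltage on the island, and it exerts a force on a biased membrane.

An ordinary transmon ignores the offset because its bands are flat. This also removes the force. The alternative is to keep the bands curved and traverse them at a constant rate,

$$\theta(t)=\theta_0+\omega_Bt. \tag{2}$$

The unknown offset $\theta_0$ now only fixes the origin of time. The force oscillates at the Bloch frequency $\omega_B$, with opposite signs in adjacent bands. Choosing $\omega_B$ near the mechanical frequency lets this state-dependent force act on single phonons.

### B. Hamiltonian of the ramped transmon

We use the circuit of Ref. [11], with an additional gate. The oscillator has capacitance $C_d$, biased frequency $\omega_m$ and annihilation operator $c$. The total island capacitance is $C_t$, and $E_C=e^2/2C_t$. Motion shifts $\theta$ by $\eta X$, where $X=c+c^\dagger$ and

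$$\eta^2=\frac{\pi^2}{4}\frac{C_m}{C_t}\frac{\omega_m}{E_C},\qquad C_m=C_d\left[\left(\frac{\omega_m^0}{\omega_m}\right)^2-1\right]. \tag{3}$$

The quantity $\eta$ plays the role of a Lamb–Dicke parameter.

We select two adjacent bands, of widths $\epsilon_j$ and $\epsilon_{j+1}$. We drive them at their mean transition frequency with Rabi frequency $\Omega$. In the frame of the drive, the Hamiltonian derived in Sec. S1 is

$$H=\omega_mc^\dagger c+\frac{\Omega}{2}\sigma_x+\frac{\epsilon}{4}(\sigma_z+\kappa)\cos\left[\theta(t)+\eta X\right]. \tag{4}$$

Here $\epsilon=\epsilon_j+\epsilon_{j+1}$ is the charge dispersion of the transition, and $\kappa=(\epsilon_{j+1}-\epsilon_j)/\epsilon$.

## II. Static circuit – MHz oscillator

We first establish what can be done without time dependence. Consider any circuit, with any number of junctions and modes, whose two lowest levels do not depend on the offset charge. The following limits are derived in Sec. S2, to leading order in $\eta$.

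### A. Dispersive limit

Suppose that all transitions out of these two levels have frequency at least $W>\omega_m$. Then the shift of the qubit frequency per phonon satisfies

$$|\chi_m|\le\frac{C_m}{C_t}\,\frac{\omega_m^3}{W^2-\omega_m^2}. \tag{5}$$

The cubic law therefore follows from offset insensitivity alone, and a larger anharmonicity cannot cure it. For a 10 MHz drum softened by 10% and $W/2\pi\geq3$ GHz, Eq. (5) allows less than 30 Hz.

### B. Resonant limit

If the qubit is instead resonant with the oscillator, its coupling obeys

$$g\le g_{\rm stat}=\frac{\eta}{\pi}\sqrt{E_C\omega_m}. \tag{6}$$

In terms of the phase matrix element, $g=\eta\omega_m|\varphi_{01}|/2\pi$. The megahertz transmon of Ref. [11] has $|\varphi_{01}|\lesssim0.3$. A heavy fluxonium has $|\varphi_{01}|\simeq\pi$ [12], giving

$$g_{\rm fl}=\eta\omega_m/2. \tag{7}$$

## III. Ramped GHz transmon – MHz oscillator

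### A. Offset-independent Jaynes–Cummings interaction

At $\eta=0$, the qubit in Eq. (4) has two Floquet states $|\pm\rangle$ with quasi-energies $\pm\Lambda/2$. We denote their Pauli operators by $\tau$, and define

$$\mu=\Omega/\omega_B,\qquad z=\epsilon/2\omega_B.$$

We assume $\mu\le1/2$ and place no restriction on $z$. The splitting is $|\Lambda|=\Omega|J_0(z)|+O(\mu^3\omega_B)$, where $J_0$ is a Bessel function. Its sign is a matter of labelling.

We tune the drive so that

$$\omega_B+\Lambda=\omega_m. \tag{8}$$

As shown in Sec. S3, the interaction then reduces to

$$H_{\rm JC}=g\left(e^{i\theta_0}\tau_+c+e^{-i\theta_0}\tau_-c^\dagger\right), \tag{9}$$

with

$$\left|\frac{g}{g_0}-1\right|\le\mu,\qquad g_0=\frac{\eta\epsilon}{8}. \tag{10}$$

Both $g$ and $\Lambda$ are exactly independent of $\theta_0$. For states with at most $M$ excitations, replacing Eq. (4) by Eq. (9) changes the state at time $t$ by at most

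$$K(M+2)\left[\frac{g_0}{|\Lambda|}+\left(\frac{g_0}{|\Lambda|}+\eta\right)g_0t\right] \tag{11}$$

in norm. Here $K$ is a numerical constant, the same for all $\theta_0$ and $z$.

### B. Condition for resolving phonons

The phonon number appears in a simple Rabi experiment. Prepare the lower transmon level, apply the ramp and the drive for a time $t$, and measure $\sigma_z$. Let the offset be completely random from one repetition to the next. For an oscillator in the Fock state $|n\rangle$, Eq. (9) gives

$$\overline{\langle\sigma_z(t)\rangle}=-\mathcal V\cos(\Lambda t)\cos\left(g\sqrt n\,t\right)\cos\left(g\sqrt{n+1}\,t\right)+R(t), \tag{12}$$

with visibility $\mathcal V\ge1-\mu^2$ and remainder $|R|\le\mu^2$.

The spectrum of this signal has lines at $|\Lambda|\pm g(\sqrt{n+1}\pm\sqrt n)$. The lines of $n=0$ and $n=1$ are at least $(2-\sqrt2)g$ apart. This is the separation by which Ref. [11] defines phonon-number resolution for resonant coupling.

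If level $j$ decays at the rate $j\gamma_t$, the linewidth is $\Gamma=(2j+1)\gamma_t$ (Sec. S5). Phonons are thus resolved when

$$\Gamma\ll\frac{\eta\epsilon}{8}\ll|\Lambda|,\qquad\eta\ll1. \tag{13}$$

The ratio $\omega_m/\omega_t$ has disappeared. So has the thermal factor $4n_{\rm th}$ that multiplies the linewidth of a megahertz transmon [11], because our qubit relaxes at gigahertz frequencies.

### C. Comparison with other schemes

For the same oscillator and bias, and hence the same $\eta$,

$$\frac{g_0}{g_{\rm fl}}=\frac{\epsilon}{4\omega_m},\qquad\frac{g_0}{g_{\rm stat}}=\frac{\pi\epsilon}{8\sqrt{E_C\omega_m}}. \tag{14}$$

For a given transmon, both ratios diverge as $\omega_m$ decreases. For example, take $E_C/2\pi=300$ MHz and $\epsilon/2\pi=84$ MHz. The gain over a fluxonium is then 4.8 at 4.4 MHz and 21 at 1 MHz, and the limit of Eq. (6) is exceeded below 3.6 MHz. Since $g_0$ must stay below $|\Lambda|$, large gains apply to oscillators with small $\eta$.

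Little more can be extracted from the same two bands. Allow any slow gate waveform chosen in advance, and any drive on the two levels. We show in Sec. S4 that, to first order in $\eta$, a coupling available at every offset must satisfy

$$g\le\frac{\eta\epsilon}{2\pi}=\frac4\pi g_0. \tag{15}$$

Even a perfectly known and stable offset gives at most $2g_0$.

### D. Operating points and discussion

Table I lists four operating points. We follow Ref. [11] in taking $\gamma_t/2\pi=3$ kHz and in asking for a coupling ten times the linewidth. All columns use $C_d=31$ fF, corresponding to the 10 MHz drum considered there. The value $C_m/C_d=0.235$ corresponds to its 10% softening.

**Table I.** Analytical estimates for four operating points (see Sec. S6). Frequencies are divided by $2\pi$. The coupling $g$ includes the first-order correction in $\mu$. The last row assumes a charge noise of $(10^{-3}e)^2/f$.

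| | A | B | C | D |
|---|---|---|---|---|
| $\omega_m$ (MHz) | 10 | 10 | 1 | 4.4 |
| $C_m/C_d$ | 0.235 | 0.02 | 0.235 | 0.0005 |
| $\eta$ | 0.096 | 0.028 | 0.030 | 0.0029 |
| $E_J/E_C$ | 20 | 50 | 20 | 10 |
| $E_C$ (MHz) | 520 | 300 | 520 | 418 |
| Levels | 0, 1 | 3, 4 | 0, 1 | 0, 1 |
| Transition (GHz) | 6.0 | 4.5 | 6.0 | 3.2 |
| $\epsilon$ (MHz) | 9.05 | 84 | 9.05 | 105 |
| $\omega_B$ (MHz) | 8 | 12 | 1.2 | 4.0 |
| $\Omega$ (MHz) | 2.2 | 5.3 | 0.50 | 1.9 |
| $g_0$ (kHz) | 109 | 295 | 34 | 39 |
| $g$ (kHz) | **108** | **265** | **31** | **41** |
| $g_{\rm fl}$ (kHz) | 480 | 140 | 15 | 6.5 |
| $\Gamma$ (kHz) | 3 | 21 | 3 | 3 |
| Charge-noise width (kHz) | 0.02 | 1.2 | 0.14 | 5.4 |

Point A resolves the 10 MHz drum with the two lowest levels. Its coupling exceeds the shift allowed by Eq. (1) by four orders of magnitude, although a fluxonium would couple more strongly here.

Point B uses the very transmon for which the 220 MHz limit was derived, with a 6 GHz plasma frequency equal to $20E_C$. It meets the criterion at 10 MHz, with about 30% of the bias voltage of point A.

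Point C just meets the criterion at 1 MHz, where a fluxonium of equal linewidth would not.

Point D has the mechanical frequency and charging energy of Ref. [13], with an $\eta$ roughly nine times larger. It gains a factor of six over a fluxonium. It meets the criterion if the charge-noise amplitude is below about $4\times10^{-4}e$, within the range of $10^{-4}e$ to $10^{-3}e$ quoted in Ref. [10].

The demands on the ramp are modest. A Bloch frequency of 10 MHz corresponds to 3.2 pA, whereas Ref. [15] exceeded 100 pA. Sustaining it for 100 μs takes 0.32 V on a filtered 1 fF gate. The injected charge passes through the junction, so the bias of the drum is unchanged.

Offset drift matters only when $\dot\theta_0$ approaches $g$, that is, at some $10^5$ Cooper pairs per second. By comparison, the drum holds about $10^5$ Cooper pairs per volt, so keeping a fixed offset would require a bias stable to a microvolt. A quasiparticle jump shifts $\theta_0$ by $\pi$ and spoils only the repetition in which it occurs. Parity lifetimes near one second have been reported for charge-sensitive transmons [18].

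The oscillator must be precooled, for instance by sideband cooling [19]. As in Ref. [11], we have assumed that electrical loss dominates. At 20 mK this requires a mechanical quality factor above $10^6$.

Equations (10)–(12) are rigorous statements about the Hamiltonian (4). The reduction to that Hamiltonian and the linewidths are perturbative. The constant we obtain in Eq. (11) is too large to certify the entries of Table I, which are leading-order estimates with expansion parameter $g_0/|\Lambda|$ between 0.05 and 0.17.

## Conclusion

The cubic suppression found by Gely and Steele holds for all static, offset-insensitive gigahertz circuits, but a gate ramp removes it. The ramp turns the offset into an irrelevant phase while preserving the voltage that couples to motion. The resulting coupling $\eta\epsilon/8$ is within a factor $4/\pi$ of optimal, and it exceeds that of a heavy fluxonium whenever $\epsilon>4\omega_m$. Under the same assumptions on coherence, the estimated lowest resolvable frequency falls from 220 MHz to about 1 MHz.

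At weak bias, the remaining obstacle is charge noise near the mechanical frequency, which enters any circuit in the same way as the motion. Since Eq. (9) is an ordinary Jaynes–Cummings interaction, it could also serve to prepare mechanical Fock states, which are unaffected by the unknown phase $\theta_0$.

---

# Supplementary information

## Outline

Section S1 derives the Hamiltonian, and Sec. S2 treats static circuits. Section S3 proves Eqs. (10)–(12), and Sec. S4 derives Eq. (15). Sections S5 and S6 give the linewidths and the inputs to Table I.

## S1. Hamiltonian of an oscillator coupled to a ramped transmon

### A. Full circuit

We linearize the biased capacitor about equilibrium, as in Ref. [11]. Let $V_0$ be the bias, $d$ the equilibrium gap, and $\lambda=V_0C_d/d$. With $v=\dot\varphi/2e$ the junction voltage, the Lagrangian is

$$\mathcal L=\tfrac12C_tv^2-(q+\lambda x)v+E_J\cos\varphi+\tfrac12m\dot x^2-\tfrac12m\omega_m^2x^2, \tag{S1}$$

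up to the sign conventions for $q$ and $x$. The softened frequency obeys $m\omega_m^2=m(\omega_m^0)^2-\lambda^2/C_d$.

The motional capacitance is $C_m=\lambda^2/m\omega_m^2$. The zero-point motional charge satisfies $q_{\rm zpf}^2=\lambda^2/2m\omega_m=C_m\omega_m/2$. Setting $\eta=\pi q_{\rm zpf}/e$ gives Eq. (3).

We add a microwave modulation $F(t)=F_0\cos(\omega_dt+\phi)$ to the gate variable. A Legendre transformation then gives, up to a scalar,

$$H_{\rm full}=H_t(\Theta)+F(t)H_t'(\Theta)+\omega_mc^\dagger c,\qquad\Theta=\theta(t)+\eta X, \tag{S2}$$

$$H_t(\theta)=4E_C\left(N+\theta/2\pi\right)^2-E_J\cos\varphi.$$

Here $N$ is conjugate to $\varphi$, and primes denote derivatives with respect to $\theta$.

Before any truncation, we have the identity

$$H_{\rm full}(t;\theta_0,\phi)=H_{\rm full}\!\left(t+\frac{\theta_0}{\omega_B};\,0,\,\phi-\frac{\omega_d\theta_0}{\omega_B}\right). \tag{S3}$$

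Changing the offset is equivalent to resetting the clock and the phase of the microwave source. If the source is not locked to the ramp, this cannot move a spectral line. Offset independence therefore does not rely on the approximations below.

### B. Reduction to two bands

Let $T(\theta)$ diagonalize $H_t(\theta)$, with eigenvectors real in the charge basis. Then $\mathcal A=iT^\dagger T'$ has no diagonal elements. With $P=i(c^\dagger-c)$, we have $T^\dagger(\Theta)PT(\Theta)=P-2\eta\mathcal A$. The transformed Hamiltonian is exactly

$$\sum_kE_k(\Theta)|k\rangle\langle k|+\omega_mc^\dagger c+F\,T^\dagger H_t'T-\omega_B\mathcal A-\frac{\eta\omega_m}{2}\{P,\mathcal A\}+\eta^2\omega_m\mathcal A^2. \tag{S4}$$

For the levels we use, $|\mathcal A_{k,k+1}|^2\simeq(k+1)E_C/\pi^2\omega_t\lesssim0.04$. The last three terms are megahertz perturbations acting across gigahertz gaps.

To second order, these terms shift the bands by amounts of order $\omega_B^2|\mathcal A|^2/\omega_t$ and $\eta^2\omega_m|\mathcal A|^2$. The shifts are at most a few kilohertz, and we absorb them into $E_k$. Their phonon-number dependence is the negligible cross-Kerr term of Eq. (1). Dropping the interband terms is the usual adiabatic description of Bloch oscillations [14,20].

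We tune $\omega_d$ to the mean of $E_{j+1}-E_j$ and make the rotating-wave approximation for the microwave drive. In Table I, the ratio of $\Omega$ to the detuning of neighbouring transitions is at most about 0.02. The associated Stark shifts are at most a few tens of kilohertz, much smaller than $\epsilon$, and their mean is absorbed into $\omega_d$.

Finally, transmon bands are sinusoidal, with signs that alternate from one band to the next [10]. Shifting $\theta$ by $\pi$ if necessary,

$$E_j=\bar E_j-\frac{\epsilon_j}{2}\cos\theta,\qquad E_{j+1}=\bar E_{j+1}+\frac{\epsilon_{j+1}}{2}\cos\theta.$$

Higher harmonics and the variation of $\Omega$ with $\theta$ are controlled by the small ratio $\epsilon/\omega_t$. Neglecting them gives Eq. (4).

## S2. Derivation of the limits for static circuits

Let $H_c(\theta)$ describe an arbitrary circuit, and let $C_t$ be the high-frequency capacitance at its port, including $C_d$. The Hamiltonian is quadratic in $\theta$, with $H_c''=2E_C/\pi^2$. We take levels 0 and 1 to be nondegenerate, and define

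$$\omega_{kj}=E_k-E_j,\qquad f_{jk}=\frac{2|\langle k|H_c'|j\rangle|^2}{H_c''\,\omega_{kj}}.$$

Second-order perturbation theory in $\theta$ gives

$$E_j''=H_c''\Big(1-\sum_{k\ne j}f_{jk}\Big). \tag{S5}$$

An offset-independent level therefore obeys the Thomas–Reiche–Kuhn rule $\sum_kf_{jk}=1$.

### A. Dispersive case

The coupling to motion is $\eta XH_c'+\eta^2X^2H_c''/2$. To second order in $\eta$, it shifts level $j$ by the following amount per phonon:

$$\delta_j=\eta^2H_c''\Big(1-\sum_k\frac{f_{jk}\omega_{kj}^2}{\omega_{kj}^2-\omega_m^2}\Big)=\eta^2E_j''-\frac{C_m}{2C_t}\omega_m^3\sum_kf_{jk}y_{jk}, \tag{S6}$$

where $y_{jk}=1/(\omega_{kj}^2-\omega_m^2)$. This separation into a curvature term and a dynamical term is known [21].

Now set $E_0''=E_1''=0$. Since $f_{10}=-f_{01}$,

$$|\delta_1-\delta_0|=\frac{C_m\omega_m^3}{2C_t}\left|\sum_{k\ge2}f_{1k}y_{1k}-\Big(2f_{01}y_{01}+\sum_{k\ge2}f_{0k}y_{0k}\Big)\right|. \tag{S7}$$

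In each of the two groups, the weights are nonnegative and add up to $1+f_{01}\le2$. Each group thus lies between $0$ and $2/(W^2-\omega_m^2)$, which gives Eq. (5).

As a check, a transmon has $f_{01}\simeq1$, $f_{12}\simeq2$ and $\omega_{21}\simeq\omega_t-E_C$. Equation (S7) then gives $2(C_m/C_t)E_C(\omega_m/\omega_t)^3$, in agreement with Ref. [11] at weak bias.

### B. Resonant case

For $\omega_{10}=\omega_m$,

$$g^2=\eta^2|\langle1|H_c'|0\rangle|^2=f_{01}\,\eta^2E_C\omega_m/\pi^2.$$

Since $f_{01}\le1$, Eq. (6) follows. The operator identity $H_c'=\dot\varphi/2\pi$ gives the expression for $g$ in terms of $\varphi_{01}$.

## S3. Derivation of the coupling for the ramped transmon

### A. Floquet states

At $\eta=0$, and omitting a scalar, the qubit Hamiltonian is

$$h(\theta)=\frac\epsilon4\cos\theta\,\sigma_z+\frac\Omega2\sigma_x.$$

The Floquet operator $h-i\omega_B\partial_\theta$ acts on $2\pi$-periodic spinors and does not contain $\theta_0$. It commutes with the generalized parity $u(\theta)\mapsto\sigma_xu(\theta+\pi)$ [22].

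Choose a normalized eigenfunction $u_+$ of parity $p=\pm1$ and quasi-energy $\Lambda/2$, with $|\Lambda|\le\omega_B$. Then $u_-=i\sigma_yu_+^*$ has quasi-energy $-\Lambda/2$ and parity $-p$. It is orthogonal to $u_+$ at every $\theta$. The states $\psi_\pm(t)=e^{\mp i\Lambda t/2}u_\pm(\theta(t))$ solve the Schrödinger equation.

Define

$$r(\theta)=\langle u_+|\sigma_z|u_+\rangle=\sum_kr_ke^{ik\theta},\qquad s(\theta)=\langle u_+|\sigma_z|u_-\rangle=\sum_ks_ke^{ik\theta}.$$

By parity, $r$ has only odd harmonics and $s$ has only even harmonics. In the basis $\psi_\pm$,

$$\sigma_z(t)=r\tau_z+se^{i\Lambda t}\tau_++s^*e^{-i\Lambda t}\tau_-. \tag{S8}$$

### B. Two sum rules

The identity $\sigma_z^2=1$ gives $r^2+|s|^2=1$. The Heisenberg equation $\dot\sigma_z=\Omega\sigma_y$ gives $\dot\sigma_z^2=\Omega^2$. Averaging both identities over a period,

$$\sum_k\left(|r_k|^2+|s_k|^2\right)=1, \tag{S9}$$

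$$\sum_k\left[k^2\omega_B^2|r_k|^2+(\Lambda+k\omega_B)^2|s_k|^2\right]=\Omega^2. \tag{S10}$$

Apart from the term in $s_0$, every frequency in Eq. (S10) has modulus at least $\omega_B\ge|\Lambda|$. For $\mu\le1/2$ it follows that

$$|\Lambda|\le\Omega,\qquad1-|s_0|^2\le\mu^2,\qquad|s_2|\le\frac{\Omega}{2\omega_B-\Omega}\le\frac{2\mu}3. \tag{S11}$$

These bounds hold however large the dispersion $\epsilon$ is.

### C. Reaching the resonance

Let $U_\pi$ propagate from $\theta=0$ to $\theta=\pi$. By parity, $\sigma_xU_\pi$ has eigenvalues $\pm p\,e^{\mp i\pi\Lambda/2\omega_B}$. Its trace is therefore $-2ip\sin(\pi\Lambda/2\omega_B)$.

We move to the frame $\exp(-\tfrac i2z\sin\theta\,\sigma_z)$, which is the identity at both endpoints. Then

$$U_\pi=\mathcal T\exp\left[-\frac{i\mu}2\int_0^\pi\left(e^{iz\sin\theta}\sigma_++{\rm h.c.}\right)d\theta\right].$$

Only odd orders of the Dyson series contribute to ${\rm Tr}\,\sigma_xU_\pi$. The first order is $-i\pi\mu J_0(z)$. With $w=\pi\mu/2$, order $l$ is bounded by $2w^l/l!$. Hence

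$$\Big|\,|\sin(\pi\Lambda/2\omega_B)|-w|J_0(z)|\,\Big|\le\sinh w-w. \tag{S12}$$

This is the familiar Bessel renormalization [22], with an error bound.

Suppose that $J_0(\epsilon/2\omega_m)\ne0$, and take $\omega_B\neq\omega_m$ sufficiently close to $\omega_m$. The splitting $|\Lambda|$ is continuous in $\Omega$ and vanishes at $\Omega=0$. By Eq. (S12), it reaches $|\omega_m-\omega_B|$ at a small value of $\mu$. Exchanging the labels $\pm$ if needed gives Eq. (8).

### D. Coupling rate

In the interaction picture, $X(t)=ce^{-i\omega_mt}+{\rm h.c.}$, and Eq. (4) leaves the coupling

$$V(t)=\frac\epsilon4\left[\sigma_z(t)+\kappa\right]\left[\cos(\theta+\eta X(t))-\cos\theta\right]. \tag{S13}$$

Its linear part is $B(t)c+{\rm h.c.}$, where

$$B(t)=-2g_0\sin\theta\,\left[\sigma_z(t)+\kappa\right]e^{-i\omega_mt}.$$

On resonance, the four components of $B$ contain the following frequencies, with $l$ an integer.

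| Component | Frequencies |
|---|---|
| $1$ | $2l\omega_B-\Lambda$ |
| $\tau_z$ | $(2l+1)\omega_B-\Lambda$ |
| $\tau_+$ | $2l\omega_B$ |
| $\tau_-$ | $2l\omega_B-2\Lambda$ |

Since $0<|\Lambda|\le\omega_B/2$, only the $\tau_+$ component has a stationary part. It equals $ig_0(s_0-s_2)e^{i\theta_0}\tau_+$. Absorbing a fixed phase into $c$ gives Eq. (9), with

$$g=g_0|s_0-s_2|. \tag{S14}$$

By Eq. (S11),

$$\sqrt{1-\mu^2}-\tfrac23\mu\le g/g_0\le1+\tfrac23\mu.$$

Since $1-\sqrt{1-\mu^2}\le\mu/3$ for $\mu\le1/2$, this proves Eq. (10).

### E. Error of the Jaynes–Cummings description

Write $V=H_{\rm JC}+V_{\rm osc}+V_{\rm rem}$. Here $V_{\rm osc}$ is the oscillating linear part and $V_{\rm rem}$ is the Taylor remainder. Because $|\kappa|\le1$, any state $\xi$ obeys

$$\|V\xi\|\le4g_0\|X(t)\xi\|,\qquad\|V_{\rm rem}\xi\|\le2\eta g_0\|X(t)^2\xi\|. \tag{S15}$$

Let $S(t)=S_B(t)c+{\rm h.c.}$ be the antiderivative of $V_{\rm osc}$, obtained by integrating each harmonic. Each of the four components of $B$ has mean square at most $2g_0^2$. Its nonzero frequencies $\nu$ have modulus at least $|\Lambda|$ and spacing at least $4|\Lambda|$. Thus

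$$\sum_\nu\nu^{-2}\le\frac2{\Lambda^2}\sum_{l\ge0}(1+4l)^{-2}<\frac{2.2}{\Lambda^2}.$$

Applying the Cauchy–Schwarz inequality to each component gives

$$\|S_B\|\le4\sqrt{4.4}\,\frac{g_0}{|\Lambda|}<\beta,\qquad\beta\equiv\frac{9g_0}{|\Lambda|}.$$

Take a normalized state $\xi_0$ with $c^\dagger c+\tau_+\tau_-\le M$. The evolved state $\xi(t)=e^{-iH_{\rm JC}t}\xi_0$ stays in this subspace. Direct differentiation gives

$$(i\partial_t-V)(1-iS)\xi=-V_{\rm rem}\xi+i(VS-SH_{\rm JC})\xi. \tag{S16}$$

On states with at most $M$ phonons, $X$ has norm at most $2\sqrt{M+1}$, and $S$ has norm at most $2\beta\sqrt{M+1}$. Each adds at most one phonon. Using $g\le3g_0/2$ and Eq. (S15), we obtain

$$\|S\xi\|\le\beta(M+2),\qquad\|V_{\rm rem}\xi\|\le8\eta g_0(M+2),$$

$$\|VS\xi\|\le16\beta g_0(M+2),\qquad\|SH_{\rm JC}\xi\|\le3\beta g_0(M+2).$$

Let $U(t)$ be the exact propagator generated by $V$. We integrate Eq. (S16) with Duhamel's formula and remove the factor $1-iS$ at both ends. The result is

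$$\|U(t)\xi_0-\xi(t)\|\le(M+2)\left[2\beta+(19\beta+8\eta)g_0t\right]. \tag{S17}$$

This proves Eq. (11).

### F. Signal for a random offset

The initial state is $\tfrac12[1-\sigma_z(0)]\otimes|n\rangle\langle n|$. Evolving with $H_{\rm JC}$ and tracing out the oscillator maps

$$\tau_\pm\mapsto C_n\tau_\pm,\qquad\tau_z\mapsto Y_n\tau_z,\qquad1\mapsto1+Z_n\tau_z.$$

With $c_n=\cos(g\sqrt n\,t)$, the coefficients are

$$C_n=c_nc_{n+1},\qquad Y_n=c_n^2+c_{n+1}^2-1,\qquad Z_n=c_{n+1}^2-c_n^2.$$

None of them depends on $\theta_0$. Using Eq. (S8),

$$\langle\sigma_z(t)\rangle=r(\theta)\left[Z_n-Y_nr(\theta_0)\right]-C_n{\rm Re}\left[s(\theta)s^*(\theta_0)e^{i\Lambda t}\right].$$

We average uniformly over $\theta_0$ and use $r_0=0$:

$$\overline{\langle\sigma_z(t)\rangle}=-C_n\sum_k|s_k|^2\cos[(\Lambda+k\omega_B)t]-Y_n\sum_k|r_k|^2\cos(k\omega_Bt). \tag{S18}$$

The term in $s_0$ is the first term of Eq. (12), with $\mathcal V=|s_0|^2\geq1-\mu^2$. Since $|C_n|,|Y_n|\le1$, Eq. (S9) bounds the rest by $1-|s_0|^2\le\mu^2$. The signal under the exact Hamiltonian (4) differs from this by at most twice the bound (S17), with $M=n+1$.

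## S4. Derivation of the limit for arbitrary control

Let the gate follow $\theta_0+\vartheta(t)$, where $\vartheta$ is independent of $\theta_0$ and slow compared with the band gaps. Allow any drive on the two levels, including couplings to auxiliary systems that do not touch the oscillator. Let $U_0(t)$ be the resulting propagator at $\eta=0$, and write $D=E_{j+1}-E_j$.

Consider absorbing a single phonon while the circuit passes between two orthogonal interaction-picture states $|a\rangle$ and $|b\rangle$. The force common to both bands drops out by orthogonality. The first-order amplitude is

$$\mathcal M(t)=-\frac{i\eta}2\int_0^tD'(\theta_0+\vartheta(t'))\,\langle b|U_0^\dagger\sigma_zU_0|a\rangle\,e^{-i\omega_mt'}dt'. \tag{S19}$$

A coupling $g$ means that $|\mathcal M|$ grows as $gt$.

The matrix element has modulus at most one. Transmon bands are monotonic between their edges, so $\int_0^{2\pi}|D'|\,d\theta=2\epsilon$. Averaging over the offset gives

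$$\int_0^{2\pi}\frac{d\theta_0}{2\pi}|\mathcal M(t)|\le\frac{\eta\epsilon t}{2\pi}.$$

A coupling available at every offset cannot exceed this average, which proves Eq. (15).

For a known offset, we instead use $|D'|\le\epsilon/2$, valid for sinusoidal bands. This gives $g\le\eta\epsilon/4=2g_0$.

## S5. Linewidths

We use the secular approximation, in which the full width of a line is the sum of the escape rates of its two states.

**Relaxation.** Because $r_0=0$, each Jaynes–Cummings eigenstate occupies the two transmon levels equally on average. Its escape rate is $(2j+1)\gamma_t/2$, giving $\Gamma=(2j+1)\gamma_t$.

**Mechanical heating.** For a bath occupation $n_{\rm th}\gg1$, a state with mean phonon number $\bar n$ has the escape rate $(2\bar n+1)n_{\rm th}\gamma_m$. The lines of $n=0$ and $n=1$ are broadened by at most $6n_{\rm th}\gamma_m=6k_BT/Q_m$. At 20 mK this is below $\gamma_t$ for $Q_m>10^6$.

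**Charge noise.** A fluctuation $\delta\theta$ couples to the qubit through $-(\epsilon/4)\sin\theta\,\sigma_z\,\delta\theta$. Its zero-frequency component causes no dephasing. Indeed, $r\sin\theta$ is proportional to the time derivative of the periodic function $\langle u_+|h|u_+\rangle$, and so has zero mean.

To leading order in $\mu$, the noise flips the dressed qubit at the golden-rule rate

$$\Gamma_q=\left(\frac\epsilon8\right)^2\left[S_\theta(\omega_B+\Lambda)+S_\theta(\omega_B-\Lambda)\right], \tag{S20}$$

where $S_\theta$ is the two-sided noise spectrum. A one-sided charge spectrum $(\alpha e)^2/f$ corresponds to $S_\theta=\pi^2\alpha^2/2f$. Table I lists the added width $2\Gamma_q$ for $\alpha=10^{-3}$.

## S6. Parameters of the operating points

The edges of band $k$ are $E_Ca_k$ and $E_Cb_{k+1}$, where $a_k$ and $b_k$ are Mathieu characteristic values at parameter $E_J/2E_C$ [10]. The values used below can be checked with the standard recurrences [23].

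| $E_J/E_C$ | Levels | Lower band edges | Upper band edges | $\epsilon/E_C$ |
|---|---|---|---|---|
| 10 | 0, 1 | −5.80005, −5.79008 | 1.85819, 2.09946 | 0.2512 |
| 20 | 0, 1 | −13.93698, −13.93655 | −2.39914, −2.38216 | 0.01741 |
| 50 | 3, 4 | 12.96408, 12.98649 | 27.80524, 28.06277 | 0.2799 |

The drive is estimated from $\Omega=|\omega_m-\omega_B|/|J_0(z)|$. For points A to D, $z=0.57,\ 3.5,\ 3.8,\ 13.1$ and $\mu=0.27,\ 0.44,\ 0.41,\ 0.47$.

To correct $g$ to first order in $\mu$, we use the frame of Sec. S3 C. At this order, only the term $\tfrac\Omega2\cos(z\sin\theta)\sigma_x$ affects $s$. Therefore

$$se^{i\Lambda t}\propto\exp\left[\pm i\Omega\int\cos(z\sin\theta)\,dt\right],\qquad\Lambda=\pm\Omega J_0(z).$$

Extracting $s_2$ and using Eq. (S14),

$$\frac g{g_0}\simeq1-\frac{\Lambda}{2\omega_B}\frac{J_2(z)}{J_0(z)}. \tag{S21}$$

This factor equals 0.99, 0.90, 0.91 and 1.05 at the four points.

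The largest neglected terms oscillate at $\Lambda$ and $2\Lambda$. The first displaces the oscillator by about $g_0/|\Lambda|$, which amounts to at most 0.03 phonons. The second gives Bloch–Siegert shifts of order $g_0^2/2|\Lambda|\lesssim0.09g_0$. These are independent of the offset and well below the line separation of $0.59g$.

## References

1. M. F. Gely and G. A. Steele, AVS Quantum Sci. **3**, 035601 (2021).
2. P. Arrangoiz-Arriola *et al.*, Nature **571**, 537 (2019).
3. T. Makihara *et al.*, *Quantum jumps of sound*, arXiv:2610.10714.
4. N. R. A. Lee *et al.*, PRX Quantum **4**, 040342 (2023).
5. A. D. Armour, M. P. Blencowe and K. C. Schwab, Phys. Rev. Lett. **88**, 148301 (2002).
6. M. D. LaHaye *et al.*, Nature **459**, 960 (2009).
7. J.-M. Pirkkalainen *et al.*, Nature **494**, 211 (2013).
8. J. J. Viennot, X. Ma and K. W. Lehnert, Phys. Rev. Lett. **121**, 183601 (2018).
9. X. Ma *et al.*, Nat. Phys. **17**, 322 (2021).
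10. J. Koch *et al.*, Phys. Rev. A **76**, 042319 (2007).
11. M. F. Gely and G. A. Steele, *Phonon-number resolution of voltage-biased mechanical oscillators with weakly-anharmonic superconducting circuits*, arXiv:2103.04829.
12. B.-L. Najera-Santos *et al.*, Phys. Rev. X **14**, 011007 (2024).
13. K. Gerashchenko *et al.*, *Probing the quantum motion of a macroscopic mechanical oscillator with a radio-frequency superconducting qubit*, arXiv:2505.21481.
14. D. V. Averin, A. B. Zorin and K. K. Likharev, Sov. Phys. JETP **61**, 407 (1985).
15. F. Nguyen *et al.*, Phys. Rev. Lett. **99**, 187005 (2007).
16. *Josephson junctions as nanoelectromechanical Bloch oscillators*, arXiv:2011.01344.
17. R. Srinivas *et al.*, Phys. Rev. Lett. **122**, 163201 (2019).
18. *High-fidelity single qubit gates enabled by high-coherence transmons in the charge sensitive regime*, arXiv:2612.10217.
19. J. D. Teufel *et al.*, Nature **475**, 359 (2011).
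20. V. D. Kurilovich, B. Remez and L. I. Glazman, *Quantum theory of Bloch oscillations in a resistively shunted transmon*, arXiv:2403.04624.
21. S. Park *et al.*, Phys. Rev. Lett. **125**, 077701 (2020); R. Ruskov and C. Tahan, arXiv:2312.03118.
22. M. Grifoni and P. Hänggi, Phys. Rep. **304**, 229 (1998).
23. NIST Digital Library of Mathematical Functions, §28.4.
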